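\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Thm}{Theorem}
\newtheorem{Lem}{Lemma}
\theoremstyle{remark}
\newtheorem{Rem}{Remark}
\renewcommand\ge{\geqslant}
\renewcommand\le{\leqslant}
\def\C{{\mathbb C}}
\def\Lam{{\boldsymbol\varLambda}}
\def\la{\lambda}
\def\ix{\operatorname{i}_X}
\def\iv{\operatorname{i}_v}
\def\pd#1#2{\frac{\partial#1}{\partial#2}}

\begin{document}

\title[Bounded decomposition by contraction]
{Bounded decomposition in the Petrov module and Pfaffian Picard--Fuchs systems by contraction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Yakovenko's theorems on the bounded decomposition of polynomial forms and on the Pfaffian Picard--Fuchs system of a semiquasihomogeneous polynomial. The decomposition is obtained by contracting a division with remainder with the Euler field. Its coefficients turn out to grow at most exponentially with the degree of the form, whereas the original bound was factorial.
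\end{abstract}

\maketitle

\section{Introduction}

How large can the coefficients of the differential equations satisfied by Abelian integrals be? The question comes from the infinitesimal Hilbert problem, which asks for the number of zeros of these integrals. The first explicit uniform bound for that number \cite{BNY} rests on a quantitative derivation of the Picard--Fuchs system. (A polynomial bound is the subject of the recent preprint \cite{DLS}.)

The derivation goes back to \cite{NY,Y}. For polynomials with a fixed principal quasihomogeneous part $f$, Yakovenko \cite{Y} proved two theorems. The first expresses any polynomial form, modulo relatively exact ones, through finitely many basic forms. The coefficients depend polynomially on the lower order terms and are bounded in terms of a single characteristic of $f$, its \emph{division modulus}. The second theorem gives a Pfaffian system, with similar bounds, for the integrals of the basic forms.

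We prove both theorems, for all weights and any number of variables. In \S\ref{sec:old} we recall the existing arguments and say what is removed from them. The first theorem is proved in \S\ref{sec:dec}, by a single induction based on the identity \eqref{cartan-step}. The second is deduced in \S\ref{sec:pf}. The last section shows that the exponential growth of our bound cannot be avoided.

\section{Relative cohomology: earlier approaches}\label{sec:old}

\subsection{The Petrov module}
Let $\Lam^q$ be the space of polynomial $q$-forms on $\C^n$. We assume $n\ge2$; for $n=1$ see \S\ref{sec:one}. Given a polynomial $F$, call the forms $dF\land\xi+d\xi'$, with $\xi,\xi'\in\Lam^{n-2}$, \emph{relatively exact}, and write $\equiv$ for congruence modulo such forms. Their integrals over cycles on the level sets of $F$ vanish. Since
\[
 F\,d\xi'=d(F\xi')-dF\land\xi',
\]
congruences may be multiplied by $F$. The quotient of $\Lam^{n-1}$ by this relation is thus a $\C[F]$-module, the \emph{Petrov module}.

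\subsection{Finding the generators}
Gavrilov \cite{Ga} found generators for $n=2$ using the determinant of the period matrix; see also Novikov \cite{No}. Bonnet and Dimca \cite{BD} treated several variables, and Bonnet \cite{Bo} treated polynomial maps, by means of the de Rham division lemma. These works also show that the module is free, which is not a part of the theorems considered here. They do not estimate the norms of the coefficients.

The quantitative proof in \cite{Y}, taken up again in \cite[Appendix A]{BNY}, depends on a lemma on ``division by $f$'' in the Brieskorn lattice, credited there to Fran\c coise. One solves an equation for $n$-forms by inverting the operator $1+X/\deg f$, where $X$ is the Euler field, passes to primitives several times, and estimates each primitive. The resulting recurrence loses a factor $k$ in degree $k$. Movasati's algorithm \cite[\S\S3--4]{Mo} also goes through the Brieskorn lattice. It first solves the quasihomogeneous problem completely, inverts a differential operator on $\C[t]$, and then runs a second induction for the lower order terms. It gives no bounds for the norms.

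In the proof below:
\begin{enumerate}
\item the lemma on division by $f$ and the Brieskorn lattice are not needed;
\item no equation has to be solved and no primitive estimated, because the reduction step is an explicit formula;
\item the quotient of the division is never differentiated in that step, and so the factorial disappears.
\end{enumerate}

The ingredients are old. Contraction with the Euler field underlies Griffiths' reduction of the pole order \cite{Gr}. It is also used in \cite[\S2]{Bo} and inside the lemma of \cite{Y} just mentioned. The norm, the division modulus and the substitution $f=F-h$ are taken from \cite{NY,Y}, as is the plan of \S\ref{sec:pf}. The simplification consists in applying Cartan's formula directly to the $(n-1)$-form being reduced.

\section{Bounded decomposition in the Petrov module}\label{sec:dec}

\subsection{Weights, parameters, norms}
Fix positive weights $w_j=\deg x_j=\deg dx_j$, and put $w=w_1+\dots+w_n$. We take the weights to be integers. The rational weights of \cite{Y} become integers after a common rescaling of all degrees, and the \emph{symmetric case} $w_1=\dots=w_n=1$ needs no rescaling.

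Let $f$ be quasihomogeneous of degree $r$, with an isolated critical point at the origin. Let $f_1=1,f_2,\dots,f_m$ be all the monomials of degree less than $r$, and put
\[
 F=f+h,\qquad h=\sum_{s=1}^m\la_sf_s,\qquad \deg\la_s=r-\deg f_s .
\]
Then $F$ is quasihomogeneous of degree $r$ in $(x,\la)$. Forms depending polynomially on $\la$ make up the spaces $\Lam^q[\la]$. The differential $d$ acts on $x$ only, and in congruences $\xi,\xi'$ now range over $\Lam^{n-2}[\la]$. The \emph{order} of a form is the largest degree of its monomials when the parameters are not counted. Thus $h$ and $dh$ have order at most $r-1$.

The \emph{norm} of a polynomial or a form is the sum of the moduli of all its numerical coefficients, the $\la_s$ being treated as variables. Monomials have coefficient $1$. With $X=\sum w_jx_j\,\partial/\partial x_j$ and $\alpha$ of order at most $k$, one checks on monomials that
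\begin{equation}\label{norms}
 \|\alpha\land\beta\|\le\|\alpha\|\,\|\beta\|,\qquad
 \|d\alpha\|\le k\|\alpha\|,\qquad
 \|\ix\alpha\|\le w\|\alpha\|.
\end{equation}
In particular, $\|h\|=m$ and $\|dh\|\le rm$. The Euler identity reads $\ix df=rf$. For a quasihomogeneous form $\theta\in\Lam^q$ of degree $k$, Cartan's formula reads
\begin{equation}\label{cartan}
 k\theta=\ix d\theta+d\ix\theta.
\end{equation}

\subsection{The division modulus}
Since the critical point is isolated, the space $\Lam^n/df\land\Lam^{n-1}$ is finite-dimensional. Choose monomial forms $\mu_1,\dots,\mu_l$ giving a basis of it, and put
\[
 k_i=\deg\mu_i,\qquad \kappa=\max_i k_i,\qquad \rho=\max_{i,j}(k_i-k_j).
\]
Let $\omega_i\in\Lam^{n-1}$ be any quasihomogeneous primitive of $\mu_i$, for instance a multiple of a monomial. The following lemma only ensures that the constant in the theorems is finite.

\begin{Lem}\label{lem:div}
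There is a constant $M$ such that every quasihomogeneous $\mu\in\Lam^n$ of degree $k$ can be written as
\[
 \mu=\sum c_i\mu_i+df\land\eta,\qquad \sum|c_i|+\|\eta\|\le M\|\mu\|,
\]
where $\eta$ is quasihomogeneous of degree $k-r$, and $c_i=0$ unless $k_i=k$.
\end{Lem}

\begin{proof}
A representation with these degrees exists: take any representation and keep its part of degree $k$. It suffices to obtain the bound for monomials. Choose $M$ to serve the finitely many monomials of degree at most $\kappa+w$. A monomial of higher degree equals $x_j\mu'$ for some $j$, with $\deg\mu'>\kappa$. Then $\mu'$ has no remainder, so by induction $\mu'=df\land\eta'$ with $\|\eta'\|\le M$. Take $\eta=x_j\eta'$.
\end{proof}

The least such $M$, for the best choice of the basis, is the \emph{division modulus} $M(f)$ of \cite{Y}. What follows holds for any basis and any admissible $M$. Taking $\mu=\mu_1$ shows that $M\ge1$. All our bounds are powers of
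\[
 L=NM,\qquad\text{where}\quad N=(w+2)\,rm
\]
depends only on $r$ and the weights.

\subsection{The reduction step}
Let $\omega\in\Lam^{n-1}$ be a monomial of degree $k$. The form $k^{-1}d\omega$ has norm at most $1$, so Lemma~\ref{lem:div} gives
\begin{equation}\label{divide}
 k^{-1}d\omega=\sum c_i\mu_i+df\land\eta,\qquad \sum|c_i|+\|\eta\|\le M.
\end{equation}
The form $\theta=\omega-k\sum c_i\omega_i$ is quasihomogeneous of degree $k$, and $d\theta=k\,df\land\eta$. By \eqref{cartan},
\begin{equation}\label{cartan-step}
 \theta\equiv\ix(df\land\eta)=rf\eta-df\land\ix\eta.
\end{equation}
Substitute $f=F-h$ and drop the relatively exact term $dF\land\ix\eta$:
\begin{equation}\label{step}
 \omega\equiv k\sum c_i\omega_i+F\omega'-\omega'',\qquad
 \omega'=r\eta,\quad \omega''=rh\eta-dh\land\ix\eta.
\end{equation}
As $\eta$ has degree $k-r$, both $\omega'$ and $\omega''$ have order at most $k-1$. By \eqref{norms},
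\begin{equation}\label{step-norm}
 \|\omega'\|+\|\omega''\|\le(r+rm+rmw)\,\|\eta\|\le N\|\eta\|.
\end{equation}

\subsection{The decomposition theorem}
Let $t$ be a new variable of degree $r$.

\begin{Thm}[cf.\ {\cite[Theorem 1]{Y}}]\label{thm:dec}
Every quasihomogeneous form $\omega\in\Lam^{n-1}[\la]$ of degree $k$ admits a representation
\begin{equation}\label{dec}
 \omega=\sum_{i=1}^l p_i(F,\la)\,\omega_i+dF\land\xi+d\xi',
\end{equation}
in which $p_i\in\C[t,\la]$ and $\xi,\xi'\in\Lam^{n-2}[\la]$ are quasihomogeneous of degrees $k-k_i$, $k-r$ and $k$ respectively, and
\begin{equation}\label{bound}
 \sum_{i=1}^l\|p_i\|\le L^k\,\|\omega\|.
\end{equation}
In the symmetric case $L\le3r^{n+1}M\le r^{n+3}M$.
\end{Thm}

The bound stated in \cite{Y} for the symmetric case is $k!\,r^{k(n+3)}M^k\|\omega\|$.

\begin{proof}
We show by induction on $k$ that every form of \emph{order} at most $k$ has a representation \eqref{dec} satisfying \eqref{bound}. For $k=0$ the only such form is zero. By linearity over $\C[\la]$, it is enough in the inductive step to consider a monomial $\omega\in\Lam^{n-1}$ of degree $k$.

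Let $p_i'$ and $p_i''$ be the coefficients given by the inductive hypothesis for the forms $\omega'$ and $\omega''$ in \eqref{step}. Then $p_i=kc_i+tp_i'-p_i''$ are coefficients for $\omega$. Using \eqref{step-norm}, the inequality $k\le N^k\le NL^{k-1}$, and \eqref{divide}, we get
\[
 \sum\|p_i\|\le k\sum|c_i|+L^{k-1}N\|\eta\|
 \le NL^{k-1}\Bigl(\sum|c_i|+\|\eta\|\Bigr)\le L^k.
\]
This completes the induction.

If $\omega$ is quasihomogeneous of degree $k$, its order is at most $k$. Keeping only the part of degree $k$ in \eqref{dec} gives the stated degrees and does not increase the norms.

Finally, in the symmetric case $w=n$ and $r\ge2$, so that
\[
 m=\prod_{j=1}^n\frac{r-1+j}{j}\le\prod_{j=1}^n\frac{r(j+1)}{2j}=(n+1)\Bigl(\frac r2\Bigr)^n.
\]
Hence $N\le(n+1)(n+2)2^{-n}r^{n+1}\le3r^{n+1}$.
\end{proof}

\subsection{Division by $dF$}
For the next section we need ordinary division with remainder, as in \cite{NY,Y}.

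\begin{Lem}\label{lem:dF}
Every $\mu\in\Lam^n[\la]$ of order at most $k$ can be written as
\[
 \mu=\sum c_i(\la)\mu_i+dF\land\eta,\qquad \sum\|c_i\|+\|\eta\|\le L^k\|\mu\|,
\]
with $c_i\in\C[\la]$ and $\eta\in\Lam^{n-1}[\la]$. If $\mu$ is quasihomogeneous and independent of $\la_1$, then $c_i$ and $\eta$ can be chosen with the same two properties, and of degrees $\deg\mu-k_i$ and $\deg\mu-r$.
\end{Lem}

\begin{proof}
As before, we use induction on $k$ and consider a monomial $\mu\in\Lam^n$ of degree $k$. Lemma~\ref{lem:div} gives $\mu=\sum c_i\mu_i+dF\land\eta-dh\land\eta$. The last term has order at most $k-1$ and norm at most $rm\|\eta\|$. Dividing it by the inductive hypothesis, we obtain a total norm of at most $(1+rmL^{k-1})M\le L^k$. For the last assertion, set $\la_1=0$, which does not change $dF$, and keep the part of degree $\deg\mu$.
\end{proof}

\section{The Picard--Fuchs system}\label{sec:pf}

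Let $\varSigma\subset\C^m$ be the set of those $\la$ for which $0$ is a critical value of $F(\cdot,\la)$. For a continuous family of $(n-1)$-cycles $\varGamma(\la)\subset\{F=0\}$, the integrals
\[
 I_i(\la)=\int_{\varGamma(\la)}\omega_i,\qquad i=1,\dots,l,
\]
are multivalued analytic functions outside $\varSigma$. Let $I$ be the column formed by them. The norm of a row of a matrix is the sum of the norms of its entries.

\begin{Thm}[cf.\ {\cite[Theorem 2]{Y}}]\label{thm:pf}
There are $(l\times l)$-matrices $C_0,C_1,\dots,C_m$ over $\C[\la]$ such that outside $\varSigma$
\begin{equation}\label{pf}
 \pd{}{\la_s}(C_0I)=C_sI,\qquad s=1,\dots,m.
\end{equation}
They satisfy
\[
 C_0=\la_1\cdot\mathbf 1+C'(\la_2,\dots,\la_m),\qquad
 \deg C_0\le r+\rho,\qquad \deg C_s\le\deg f_s+\rho,
\]
and every row of each of them has norm at most $L^{2(r+\kappa)}$.
\end{Thm}

The exponent depends only on $r$ and the weights. Indeed, the Milnor algebra of $f$ has Poincar\'e polynomial $\prod_j(1-z^{r-w_j})/(1-z^{w_j})$, see \cite[\S12]{AGV}, whence $\kappa=nr-w$. Since $\det C_0$ is monic in $\la_1$, the equations \eqref{pf} amount to the rational Pfaffian system
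\[
 \mathbf dI=C_0^{-1}\Bigl(-\mathbf dC_0+\sum_sC_s\,d\la_s\Bigr)I,
\]
where $\mathbf d$ is the differential with respect to $\la$.

\subsection{Differentiation of the integrals}
The Gelfand--Leray formula, in the form we need, is again the contraction of a division identity. This time the vector field is the velocity of the cycle.

\begin{Lem}\label{lem:GL}
If $F\mu=\sum_jc_j(\la)\mu_j+dF\land\eta$ with $\mu\in\Lam^n[\la]$, then outside $\varSigma$
\[
 \sum_jc_j\pd{I_j}{\la_s}=\int_{\varGamma(\la)}f_s\eta,\qquad s=1,\dots,m.
\]
\end{Lem}

\begin{proof}
Let $\la_s$ move with unit speed in the real direction. The field $v=-f_s\,\overline{\nabla F}/|\nabla F|^2$ is smooth near the cycle, and $\iv dF=-f_s=-\partial F/\partial\la_s$. Hence $F$ is constant along the trajectories of $v$, and the flow transports $\varGamma(\la)$ within the moving level set $\{F=0\}$. By the formulas of Cartan and Stokes,
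\[
 \pd{I_j}{\la_s}=\int_{\varGamma(\la)}(\iv d\omega_j+d\iv\omega_j)=\int_{\varGamma(\la)}\iv\mu_j.
\]
Contracting the given identity with $v$, we find
\[
 F\iv\mu=\sum_jc_j\iv\mu_j-f_s\eta-dF\land\iv\eta.
\]
Now integrate over $\varGamma(\la)$, on which $F$ and $dF$ vanish.
\end{proof}

\subsection{Derivation of the system: proof of Theorem~\ref{thm:pf}, first part}
By the Euler identity,
\begin{equation}\label{g}
 F=r^{-1}XF+\la_1+g,\qquad g=\sum_{s\ge2}\Bigl(1-\frac{\deg f_s}{r}\Bigr)\la_sf_s.
\end{equation}
Contracting $dF\land\mu_i=0$ with $X$ gives $(XF)\mu_i=dF\land\ix\mu_i$. Therefore
\begin{equation}\label{prepared}
 F\mu_i=\la_1\mu_i+r^{-1}dF\land\ix\mu_i+g\mu_i.
\end{equation}
Dividing $g\mu_i$ by Lemma~\ref{lem:dF}, we obtain
\begin{equation}\label{Fmu}
 F\mu_i=\sum_jc_{ij}(\la)\mu_j+dF\land\eta_i,
\end{equation}
with $c_{ij}$ and $\eta_i$ quasihomogeneous of degrees $r+k_i-k_j$ and $k_i$. The matrix $C_0=(c_{ij})$ has the required form and degree.

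Apply Theorem~\ref{thm:dec} to $f_s\eta_i$, and let $b^s_{ij}(\la)$ be the values at $t=0$ of the resulting coefficients. Then $\int_{\varGamma(\la)}f_s\eta_i=\sum_jb^s_{ij}I_j$. With $B_s=(b^s_{ij})$, Lemma~\ref{lem:GL} applied to \eqref{Fmu} says that $C_0\,\partial I/\partial\la_s=B_sI$. So \eqref{pf} holds with
\[
 C_s=B_s+\pd{C_0}{\la_s}.
\]
In both summands the $(i,j)$ entry is quasihomogeneous of degree $\deg f_s+k_i-k_j\le\deg f_s+\rho$.

\subsection{The norms: proof of Theorem~\ref{thm:pf}, second part}
Put $K=r+\kappa$. The form $g\mu_i$ has order at most $K-1$ and norm at most $m$. By \eqref{prepared} and Lemma~\ref{lem:dF},
\[
 \sum_j\|c_{ij}\|+\|\eta_i\|\le1+w+mL^{K-1}\le L^K,
\]
which bounds the rows of $C_0$. The form $f_s\eta_i$ has degree at most $K-1$, so $\sum_j\|b^s_{ij}\|\le L^{K-1}\|\eta_i\|$ by \eqref{bound}. Differentiation in $\la_s$ multiplies the norm of $c_{ij}$ by at most $\deg c_{ij}\le K\le L^{K-1}$. Hence the $i$th row of $C_s$ has norm at most
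\[
 L^{K-1}\Bigl(\|\eta_i\|+\sum_j\|c_{ij}\|\Bigr)\le L^{2K}.
\]
This proves Theorem~\ref{thm:pf}.\qed

\section{Concluding observations}

\subsection{Growth of the coefficients}
The exponent of $M$ in \eqref{bound} cannot in general be taken smaller than $k-2$. Let $n=2$ and $f=\varepsilon x_1x_2$, with unit weights and $0<\varepsilon\le1$. Then $l=1$ and $M(f)=1/\varepsilon$, and we may take $\omega_1=x_1\,dx_2$. Let $\la_3$ be the coefficient of $x_2$ in $F$, and put $a=-\la_3/\varepsilon$. On a nonsingular level curve of $F$, the form $dx_2$ is a nonzero constant multiple of $(x_1-a)^{-2}dx_1$. Take $\omega=x_1^{k-1}dx_2$ with $k\ge2$, and compare the residues at $x_1=a$ in \eqref{dec}. This gives $p_1=(k-1)a^{k-2}$, so that
\[
 \|p_1\|=(k-1)M(f)^{k-2}.
\]

\subsection{The Brieskorn lattice}
The companion statement of \cite{Y}, that the $\mu_i$ generate $\Lam^n[\la]/dF\land d\Lam^{n-2}[\la]$ over $\C[F,\la]$, follows from Theorem~\ref{thm:dec}. In this quotient \eqref{cartan} and \eqref{g} give $k_i\,dF\land\omega_i=(XF)\mu_i=r(F-\la_1-g)\mu_i$. For a monomial $\mu\in\Lam^n$ of degree $k$, differentiate the decomposition \eqref{dec} of its primitive $k^{-1}\ix\mu$. In the quotient we get
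\[
 \mu=\sum_i\Bigl(p_i+\frac r{k_i}\,(F-\la_1-g)\,\pd{p_i}{t}\Bigr)\Big|_{t=F}\,\mu_i.
\]
The terms containing the factor $\la_1+g$ have order less than $k$, and the claim follows by induction.

\subsection{One variable}\label{sec:one}
For $n=1$ the statements require the usual conventions, as the example $\omega=1$ shows. The relatively exact $0$-forms are the elements of $\C[F,\la]$, and the coefficients of a $0$-cycle add up to zero. With these conventions the proofs of both theorems are unchanged, except that the induction in Theorem~\ref{thm:dec} starts from $1\equiv0$.

\end{document}
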